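# Conductance and density of states anomalies at band resonances of every order in disordered coupled chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the band resonances of any number of weakly disordered coupled chains and compute the anomalies they produce. Resonances of four Bloch waves are of three kinds. They enter the mean conductance at orders $(w^2L)^2$, $(w^2L)^3$ and $(w^2L)^4$, where $w$ is the disorder strength and $L$ the length. The first kind contains $\pi$-coupling, and the second produces dips. The density of states responds only to resonances of multiple backscattering, where, at every order, a single cumulant amplitude governs both anomalies. We exhibit a conductance anomaly that survives the weak-disorder limit at an energy where the density of states is regular to all orders.

---

Kappus and Wegner showed in 1981 that the weak-disorder expansion for a single chain fails at the band center [1]. Derrida and Gardner pointed out weaker anomalies at other rational Bloch angles [2]. Their analysis was later extended to all orders and made rigorous [3], and the band-center anomaly was also found in the conductance distribution [4].

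For coupled chains, Alloatti and Grosso traced peaks of the mean conductance to the "$\pi$-coupling" of two Bloch angles, which can occur away from $E=0$ [5]. They observed numerically that the density of states peaks at the same energies. Further commensurate anomalies were seen in ladders [6]. Sepehrinia computed the conductance of a ladder with diagonal disorder to order $w^4$ and added the resonances $3\theta_1+\theta_2$ and $\theta_1+3\theta_2$. He found that $3\theta_1-\theta_2$ cancels at that order, and stressed that his conditions are necessary but not sufficient [7]. For general strips, a lowest-order theory of the Lyapunov exponents [8] and diffusion limits of the transfer matrix [9] are available.

To our knowledge, these works leave three questions open for several channels. Which resonances change the mean conductance? What happens at higher resonances? Must a conductance anomaly be accompanied by one in the density of states? We address them for any number $N$ of chains, allowing evanescent channels, noncommuting hopping matrices, and both diagonal and off-diagonal disorder.

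We consider

$$U_n\psi_n+T_{n-1}\psi_{n-1}+T_n^\dagger\psi_{n+1}=E\psi_n,\qquad U_n=U+wu_n,\quad T_n=T+wt_n, \tag{1}$$

with $U,u_n$ Hermitian and $T$ invertible. The pairs $(u_n,t_n)$, $1\le n\le L$, are independent, identically distributed, bounded and of zero mean. They vanish in the leads. The wire is *real* if all these matrices are real. The disorder is *diagonal* if $t_n=0$ and $u_n$ is diagonal with independent entries $\chi_j$.

Fix an energy $E_0$ with at least one open channel, and put $\omega=E-E_0$. We assume that the propagating modes have distinct Bloch angles $\theta_a$ and nonzero velocities $v_a$ at $E_0$. Their transverse vectors are normalized by $Z_a^\dagger Z_a=1/|v_a|$. The Born amplitudes of one column are

$$V_{ab}=Z_a^\dagger\,(u+te^{-i\theta_a}+t^\dagger e^{i\theta_b})\,Z_b,\qquad V=\begin{pmatrix}A&B\\ B^\dagger&D\end{pmatrix}, \tag{2}$$

where right-movers are listed first, so that $B$ describes backscattering. In a real wire we take the left-movers to be $(-\theta_a,\bar Z_a)$. Then $B=B^T$ and $D=A^T$.

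A *resonance* is a sum

$$\Delta(E)=\sum_{j=1}^k(\theta_{a_j}-\theta_{b_j})\pmod{2\pi} \tag{3}$$

that vanishes at $E_0$ but not identically. Its *order* is the least possible number of terms, which is at least two. The *charge* of a sum (3) is the number of right-movers among the $a_j$ minus their number among the $b_j$. If the charge equals $k$ we speak of *backscattering*, and then $\Delta'=d\Delta/dE>0$. The $\pi$-coupling of a right-mover and a left-mover is a backscattering resonance with two equal terms.

Let $\kappa$ denote the joint cumulant. Put $\kappa[\rho_{a_1b_1}\cdots\rho_{a_kb_k}]=\kappa(B_{a_1b_1},\dots,B_{a_kb_k})$ and extend this linearly to polynomials in a matrix $\rho$. To a backscattering resonance we assign

$$F_\Delta(\rho)=\sum\rho_{a_1b_1}\cdots\rho_{a_kb_k}\,\overline{\kappa(B_{a_2b_1},B_{a_3b_2},\dots,B_{a_1b_k})},\qquad \mathcal A_\Delta=\kappa[F_\Delta], \tag{4}$$

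summing over the indices for which (3) equals $\Delta$. The amplitude $\mathcal A_\Delta$ is real: conjugation inverts the cyclic shift, and reversing the order of the factors restores it. For diagonal disorder the cumulant is $\sum_j\kappa_k(\chi_j)\prod_i\bar Z_{a_i}(j)Z_{b_i}(j)$. This is symmetric in the $a_i$, so $\mathcal A_\Delta$ is then a sum of squared moduli.

Our tool is a hierarchy for the moments of the reflection matrix, an idea that goes back to Berezinskii for one channel [10]. In a basis of modes analytic in $E$, the transfer matrix acting on $(\psi_n,T_{n-1}\psi_{n-1})$ is $\mathrm{diag}(\Lambda_+,\Lambda_-)(1+X)$. The $+$ modes move or decay to the right, and the $-$ modes to the left. On the closed modes we choose bases in which $\Lambda_+$ and $\Lambda_-^{-1}$ are strict contractions. We have $X=O(w)$ and $\langle X\rangle=O(w^2)$. Between open modes, $X=-iw\,\mathrm{diag}(1,-1)V+O(w^2)$.

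Consider the solutions containing only $-$ modes in the left lead. Their amplitudes satisfy $c_+=rc_-$, where $r$ starts from zero and each column maps it to

$$r'=\Lambda_+\,[(1+X_{++})r+X_{+-}]\,[1+X_{--}+X_{-+}r]^{-1}\Lambda_-^{-1}. \tag{5}$$

The open block $\rho$ of $r$ is the reflection matrix, which is symmetric in a real wire. The conductance is $g=\mathrm{Tr}(1-\rho\rho^\dagger)$. For small $w$ and $\omega$, with $\mathrm{Im}\,E\ge0$, we have uniformly in $L$

$$\|\rho\|\le1+O(\mathrm{Im}\,E),\qquad\text{all other entries of } r \text{ are } O(w). \tag{6}$$

This follows by induction. At each step the other blocks receive an $O(w)$ term and are strictly contracted. The current $j_n=2\,\mathrm{Im}\,\psi_n^\dagger T_{n-1}\psi_{n-1}$ obeys $j_{n+1}=j_n-2\,\mathrm{Im}E\,|\psi_n|^2$, so it stays nonpositive. Applied to vectors $c_-$ with no closed component, this bounds $\rho$.

For a polynomial $p$ in $r$ and $\bar r$, define

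$$Pp=\langle p(r')\rangle=(P_0+w^2P_2+w^3P_3+\cdots)\,p .$$

Each $P_jp$ is a polynomial, and the Taylor remainders are uniform by (6). A monomial in $\rho,\bar\rho$ satisfies $P_0p=e^{i\varphi_p}p$, with $\varphi_p$ of the form (3). We call it *slow* if $\varphi_p(E_0)=0$. All other monomials, including those containing closed entries, are *fast*. The operator $1-P_0$ is invertible on fast polynomials of bounded degree. The projector $\Pi$ on slow polynomials is the average of the iterates of $P_0$ at $E_0$.

Each factor $X_{ab}$ costs a power of $w$ and carries two mode indices. This gives a *counting rule*: a term of order $w^j$ changes the phase by at most $j$ differences $\theta_a-\theta_b$. It also changes the degree and the charge (the number of factors $r$ minus that of factors $\bar r$) by at most $j$.

We first take the limit used in [5], namely $w\to0$ with $w^2L\to s$, and let $\omega/w^2\to\varepsilon$. Sum the identity

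$$\langle p\rangle_{n+1}=e^{i\varphi_p}\langle p\rangle_n+w^2\langle P_2p\rangle_n+O(w^3)$$

over $n$. For a fast open monomial this gives $\sum_n\langle p\rangle_n=O(1)$, and monomials with closed entries are $O(w)$. Fast terms therefore drop out of the sums for slow $p$. Every limit of the moments satisfies

$$\partial_s\langle p\rangle=\langle(i\varepsilon\varphi_p'+\mathcal L)p\rangle,\qquad \mathcal L=\Pi P_2,\qquad\langle p\rangle_{s=0}=p(0). \tag{7}$$

Since the moments are bounded, iterating (7) in $\mathcal L$ expands the limiting mean conductance $G(s,\varepsilon)$ to any order, with remainders uniform in $\varepsilon$. At $\varepsilon=0$ the terms are $s^j(\mathcal L^jg)(0)/j!$.

Write $\mathcal L=\mathcal L_0+\sum\mathcal L_\Delta$, where $\mathcal L_0$ preserves the function $\varphi_p(E)$ and $\mathcal L_\Delta$ adds to it a resonance of order two. At neighboring nonresonant energies only $\mathcal L_0$ remains, and it generates the background. We denote by $G_{\rm res}$ the difference between $G$ and this background. Without a resonance of order two, $G_{\rm res}$ vanishes to all orders in $s$.

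To find $\mathcal L$ we may set the closed entries to zero. Apart from the free rotation, a column then acts by $\rho\mapsto(a\rho+b)(c\rho+d)^{-1}$, with a coefficient matrix that is pseudo-unitary by current conservation. Writing that matrix as an exponential gives

$$\mathcal L=\Pi\left[\tfrac12\langle\mathcal X^2\rangle+\mathcal X_2\right],\qquad \mathcal X\rho=-i(A\rho+\rho D)-i(B+\rho B^\dagger\rho). \tag{8}$$

Here $\mathcal X$ acts as a derivation, and we call its two parts $\mathcal X_f$ and $\mathcal X_b$. The field $\mathcal X_2$ has the same form with a constant Hermitian matrix in place of $V$. Only the diagonal of that matrix survives $\Pi$, and it shifts the Bloch angles by $O(w^2)$.

Pseudo-unitarity also gives, with $y=(a^{-1}b)^\dagger=iwB^\dagger+O(w^2)$,

$$g'=\mathrm{Tr}\left[(1-y^\dagger y)(1+\rho y)^{-1}(1-\rho\rho^\dagger)(1+y^\dagger\rho^\dagger)^{-1}\right].$$

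Terms linear in $y$ are fast, so

$$\mathcal Lg=-\Pi\left\langle\mathrm{Tr}[B^\dagger(1-\rho\rho^\dagger)B(1-\rho^\dagger\rho)]+2\,\mathrm{Re}\,\mathrm{Tr}[(\rho B^\dagger)^2(1-\rho\rho^\dagger)]\right\rangle. \tag{9}$$

No linear monomial is slow. Hence $(\mathcal Lp)(0)=\langle p_2(-iB)\rangle$ for slow $p$, where $p_2$ is the quadratic part of $p$.

Let $C_{ab,cd}=\langle B_{ab}\bar B_{cd}\rangle$ if $\rho_{ab}\bar\rho_{cd}$ is slow, and $C_{ab,cd}=0$ otherwise. For real wires put $J_{ab}=\langle|B_{ab}|^2\rangle$, $\tilde J_{ab}=J_{ab}/(1+\delta_{ab})$ and $\Gamma_a=\sum_bJ_{ab}$. We call $\Delta$ *isolated* if $\pm\Delta$ are the only nontrivial combinations $\pm\theta_a\pm\theta_b\pm\theta_c\pm\theta_d$ that vanish mod $2\pi$ at $E_0$.

**Result 1.** *(a) For any wire, summing over the backscattering resonances with two terms,*

$$G_{\rm res}(s,\varepsilon)=\sum_\Delta\mathcal A_\Delta\,\frac{\sin^2(\varepsilon\Delta's/2)}{(\varepsilon\Delta'/2)^2}+O(s^3). \tag{10}$$

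*(b) For a real wire with an isolated resonance of charge zero,*

$$G_{\rm res}(s,0)=-s^3\sum_{\theta_a+\theta_b-\theta_c-\theta_d=\pm\Delta}J_{bc}\,|C_{ab,cd}|^2+O(s^4). \tag{11}$$

*(c) For a real wire with diagonal disorder and an isolated resonance of charge one,*

$$G_{\rm res}(s,0)=\frac{s^4}{6}\,|I|^2\sum_{\theta_a+\theta_b+\theta_c-\theta_d=\Delta}S_{ab;c}\,S_{bc;a}+O(s^5), \tag{12}$$

*where $I=\sum_j\langle\chi_j^2\rangle(\bar Z_a\bar Z_b\bar Z_cZ_d)(j)$ and $S_{ab;c}=J_{ad}+J_{bd}-2\tilde J_{ab}+\Gamma_d-\Gamma_c$. The sums in (11) and (12) run over ordered quadruples of right-movers.*

For (a), the only quadratic terms of (9) with nonzero phase are $-2\,\mathrm{Re}\sum F_\Delta$, and $(\mathcal LF_\Delta)(0)=-\mathcal A_\Delta$. The second iterate of (7) therefore contributes $2\mathcal A_\Delta\int_0^s(s-s')\cos(\varepsilon\Delta's')\,ds'$, which is (10).

For (b), put $\Xi=\rho\rho^\dagger$, so that

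$$\mathcal X\Xi=-i[A,\Xi]+i\rho B^\dagger(1-\Xi)-i(1-\Xi)B\rho^\dagger. \tag{13}$$

The quadratic part of (9) is $2\sum\Gamma_a\Xi_{aa}$. The part of $\mathcal X^2\Xi$ bilinear in $\rho,\bar\rho$ is $-[A,[A,\Xi]]-\{BB^\dagger,\Xi\}-2\rho B^\dagger B\rho^\dagger$. Traced with $\mathrm{diag}(\Gamma_a)$, it contains only one-term phases and is not resonant.

The resonant term of order $s^3$ thus comes from the quartic part of (9). There both remaining operators $\mathcal L$ must lower the degree by two, which gives twice the Gaussian average with covariance $C$. One Wick pairing is nonresonant, and the other contributes

$$-\frac{s^3}{3}\sum C_{lp,ij}\,C_{jk,pq}\,C_{qi,kl}.$$

The three phases add to zero, so in a resonant term they are $0,\Delta,-\Delta$. By cyclic symmetry we may assign $0$ to the middle factor and multiply by three. Then $\{p,q\}=\{j,k\}$. Also $p\ne j$, since otherwise the first factor would have a one-term phase. Hence $p=k$ and $q=j$, which gives (11).

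For (c), Eq. (9) has only even charges, so $\mathcal L_{\pm\Delta}g=0$. Likewise $(\mathcal L_{\pm\Delta}p)(0)=0$. The first resonant term is therefore

$$\frac{s^4}{4!}\,2\,\mathrm{Re}\,(\mathcal L_0\mathcal L_{-\Delta}\mathcal L_\Delta\mathcal L_0g)(0). \tag{14}$$

The commutator $[\mathcal X_f,\mathcal X_b]$ carries only one-term phases, so $\mathcal L_{\pm\Delta}$ are the resonant parts of $\langle\mathcal X_b\mathcal X_f\rangle$. From (9) and (13),

$$\mathcal L_0g=\text{const}+2\sum\Gamma_a\Xi_{aa}-\sum\tilde J_{ab}(\Xi_{aa}\Xi_{bb}+\Xi_{ab}\Xi_{ba}),$$

$$\mathcal X_f\mathcal L_0g=-2i\sum_{c,d}A_{dc}\Big[(\Gamma_d-\Gamma_c)\Xi_{cd}-\sum_b(\tilde J_{db}-\tilde J_{cb})(\Xi_{cd}\Xi_{bb}+\Xi_{cb}\Xi_{bd})\Big].$$

Now vary $\Xi$ by $i\rho B^\dagger(1-\Xi)$. Resonant quadruples have $d\notin\{a,b,c\}$, and $\langle A_{cd}B_{ab}\rangle=I$ is symmetric in $a,b,c$. After relabeling, the cubic part of $\mathcal L_\Delta\mathcal L_0g$ is $-2\bar I\sum S_{bc;a}\,\rho_{ab}\Xi_{cd}$. No other degree contributes to (14).

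For arbitrary indices,

$$(\mathcal L_0\mathcal X_b\,\rho_{ab}\Xi_{cd})(0)=-i\big[\delta_{cd}\Gamma_cB_{ab}+\tilde J_{ab}(\delta_{da}B_{cb}+\delta_{db}B_{ca})\big].$$

Apply this after $\mathcal X_f$ has acted on each index of a resonant $\rho_{ab}\Xi_{cd}$. The four indices give $-I$ times $J_{bd}$, $J_{ad}$, $\Gamma_d$ and $-\Gamma_c-2\tilde J_{ab}$ respectively. Their sum is $-IS_{ab;c}$, and (14) becomes (12).

We illustrate these formulas first on a single chain with $T=-1/2$ at $E=0$. Equation (4) gives $\mathcal A=1$ for diagonal and $\mathcal A=16$ for real off-diagonal disorder of unit variance. These are the leading coefficients of the two series in [5].

For two $\pi$-coupled bands of a real ladder,

$$\mathcal A=2|\langle B_{12}^2\rangle|^2+4\,\mathrm{Re}\big(\langle B_{11}B_{22}\rangle\overline{\langle B_{12}^2\rangle}\big).$$

The example of [5] with mixing angle $\alpha$ gives $\frac{11}{6}\sin^42\alpha$. The prefactor agrees with [5], but the argument is $2\alpha$ rather than $\alpha$, as required by the decoupling of the chains at $\alpha=\pi/2$.

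The amplitude can also be negative. Take all hoppings equal to $-1$ and $E=0$, with independent site and rung disorder of variances $\sigma^2$ and $\tau^2$. Then $\langle B_{12}^2\rangle=\sigma^2/6$ and $\langle B_{11}B_{22}\rangle=\sigma^2/6-\tau^2/3$, so $\mathcal A=\sigma^2(3\sigma^2-4\tau^2)/18$. Thus $\pi$-coupling produces a *dip* when $4\tau^2>3\sigma^2>0$.

At $3\theta_1=\theta_2$ in a ladder, Eq. (12) reads

$$G_{\rm res}=\tfrac16|I|^2(2J_{11}-2J_{12}-J_{22})^2s^4+O(s^5).$$

The cancellation found in [7] is therefore confined to low orders, and the anomaly survives the weak-disorder limit whenever this coefficient is nonzero.

In a real wire with diagonal disorder and an isolated resonance, $\mathcal L_\Delta$ is proportional to a single overlap of four transverse vectors. For charges two and zero, (10) and (11) show that a nonzero overlap is *necessary and sufficient* for a resonant term.

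We turn to higher resonances. They are weak, so we remove the Fabry–Pérot fringes by averaging over $L$ with weights $(1-z)z^L$, where $z=1-1/\ell$. The resulting average $m$ satisfies $m(p)=(1-z)p(0)+z\,m(Pp)$. In particular $m((1-zP)h)=0$ for fast $h$.

For every $p$ there is, order by order in $w$, a unique fast $h$ that makes $Rp=p-(1-zP)h$ slow. Then $m(p)=m(Rp)$, and every slow monomial obeys

$$(1-ze^{i\varphi_p})\,m(p)=(1-z)p(0)+m(Kp),\qquad K=zR(P-P_0)=O(w^2). \tag{15}$$

By (6), these series may be truncated at any order with a uniform error of the next order. Their coefficients are analytic near $(E,z)=(E_0,1)$ and obey the counting rule.

Let $k$ be the least number of terms in a backscattering resonance, and let $F=\sum F_\Delta$ over those with $k$ terms. Put $f(r)=\langle\ln\det(1+X_{--}+X_{-+}r)\rangle$. We show at the end that, at $E=E_0$ and $z=1$, and up to $O(w^{k+1})$,

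$$(Kp)(0)=(-iw)^k\kappa[p],\qquad[Kg]_k=(-iw)^kF,\qquad[Rf]_k=-\tfrac1k(-iw)^kF. \tag{16}$$

Here $p$ is slow, holomorphic and homogeneous of degree $k$, and $[\,\cdot\,]_k$ is the holomorphic part of degree $k$. Below, *regular* means analytic and bounded, uniformly in $w$ and $\ell$, in a fixed disc around $E_0$. The exponent $\eta>0$ is arbitrary.

**Result 2.** *Suppose no resonance has fewer than $k$ terms, and every resonant sum with $k$ terms has charge $\pm k$. As $w,\omega\to0$ and $\ell\to\infty$ with $w^2\ell\le w^\eta$,*

$$m(g)=g_{\rm reg}+2(-1)^kw^{2k}\ell^2\Big[\sum_\Delta\frac{\mathcal A_\Delta}{1+\ell^2\Delta(E)^2}+o(1)\Big], \tag{17}$$

*where the sum is over the backscattering resonances with $k$ terms.*

To prove this, write (15) as $m(p)=D_p[p(0)+\ell\,m(Kp)]$. Here $|D_p|\le1$ and $D_p=(1-i\ell\varphi_p)^{-1}+o(1)$, while $D_p=1$ if $\varphi_p\equiv0$. Since $\ell K=O(w^\eta)$, finitely many iterations determine $m(g)$ up to any power of $w$. The result is a sum over sequences of monomials leading from $g$ to a constant. Sequences of identically zero phase give a regular function.

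Any other sequence changes its phase at least twice, and each change costs $O(\ell w^k)$. Further steps cost $O(w^\eta)$, so sequences of two steps dominate. At leading order their middle monomial has degree at most $k$ by the counting rule, and at least $k$ because it is resonant. By hypothesis it is holomorphic or antiholomorphic. The first two formulas in (16) now give (17).

Consider next the infinite disordered wire. Let $\mathcal N$ be the integrated density of states per column, $\gamma$ the sum of the $N$ largest Lyapunov exponents, and $\Omega=\gamma-i\pi\mathcal N$.

**Result 3.** *(a) If there is no backscattering resonance at $E_0$, then for every $j$ the function $\Omega$ is regular up to $O(w^j)$, whatever other resonances occur. The disc may depend on $j$.*

*(b) Otherwise, with $k$ as in (16) and $w^{2-\eta}\le|\omega|\to0$,*

$$\Omega=\Omega_{\rm reg}+\frac{(-1)^k}{k}w^{2k}\Big[\sum_\Delta\frac{\mathcal A_\Delta}{i\Delta(E)}+o(|\omega|^{-1})\Big]. \tag{18}$$

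*(c) Suppose also that no two-term sum of nonzero charge vanishes at $E_0$, and that $C$ is positive definite (on symmetric matrices for a real wire). Then throughout the resonance*

$$\Omega=\Omega_{\rm reg}+\frac{(-1)^k}{k}w^{2k}\Big\{\kappa\big[(i\hat\varphi+w^2\mathcal L)^{-1}F\big]+O\Big(\frac{w+|\omega|}{w^2+|\omega|}\Big)\Big\}. \tag{19}$$

*Here $\hat\varphi\,p=\varphi_p(E)p$, and the inverse is that of a finite matrix acting on the slow holomorphic polynomials of degree $k$.*

For the proof take $\mathrm{Im}\,E>0$. The current identity forces every solution that decays to the left to grow exponentially to the right. The volume spanned by these $N$ solutions therefore grows at the rate $\gamma$. By (5), this rate is the limit of the real part of

$$\ln\det\Lambda_-+\frac1L\sum_{n<L}\langle f(r_n)\rangle .$$

These functions are analytic and bounded, by (6). The Thouless formula [11] states that $\gamma=\int\ln|E-E'|\,d\mathcal N(E')-\langle\ln|\det T_n|\rangle$. Any limit of our functions is thus the analytic extension of $\Omega$, up to a bounded imaginary constant. Hence

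$$\Omega=\text{const}+\ln\det\Lambda_-+m(Rf),$$

where $m$ is now a limit of averages over $n$ and obeys (15) with $z=1$. Our estimates will be uniform as $\mathrm{Im}\,E\to0$.

The function $f$ is holomorphic in $r$, and $R$ and $K$ preserve this property. A nonconstant holomorphic monomial is slow only at a backscattering resonance. If there is none, $Rf$ is independent of $r$ at every order, which proves (a).

Otherwise we include $(Rf)(0)$ in $\Omega_{\rm reg}$. Let $M_d$ be the largest $|m(p)|$ over slow holomorphic monomials of degree $d\ge k$. Since $(Kp)(0)=O(w^d)$ and $\varphi_p'>0$, Eq. (15) gives

$$M_d\le\text{const}\cdot\Big[\frac{w^k}{w^2+|\omega|}+\vartheta\max_{k\le d'\le d+k}M_{d'}\Big]. \tag{20}$$

In case (b) this holds with $\vartheta=w^2/|\omega|\le w^\eta$. In case (c), $\mathcal L$ preserves the degree, and we show below that on each degree

$$\|(i\hat\varphi+w^2\mathcal L)^{-1}\|\le\frac{\text{const}}{w^2+|\omega|}. \tag{21}$$

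Because $K=w^2\mathcal L+O(w^3+w^2|\omega|)$, Eq. (20) then holds with $\vartheta=w$.

Starting from $M_d=O(1)$, finitely many iterations give $M_d=O(w^k/(w^2+|\omega|))$. The coefficients of degree $d$ in $Rf$ are $O(w^d)$, so degrees $d>k$ fall within the stated errors. Solving (15) in degree $k$ and inserting (16) yields (18) and (19).

Equations (10), (17) and (18) derive the connection observed in [5], for any $N$ and any order. The amplitude $\mathcal A_\Delta$ fixes both the conductance anomaly and the wings $\mathcal N_{\rm res}=(-1)^kw^{2k}\mathcal A_\Delta/(\pi k\Delta)$. When only one monomial of degree $k$ is slow, (19) is a complex Lorentzian. It describes a feature of width $w^2$ and height $w^{2k-4}$ in the density of states averaged on that scale.

Such energies are dense. Take $T=-1$, a real tridiagonal $U$ with nonzero couplings, and box-distributed diagonal disorder. Let $\theta_a=\pi q/k$, with $k\ge4$ even and $q$ coprime to $k$. Any independent relation would restrict some eigenvalue of $U$, given the others, to a countable set. For almost every $U$, Results 2 and 3(c) therefore apply at all these energies. Their amplitudes are positive, since the even cumulants of a box distribution are nonzero multiples of Bernoulli numbers.

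The connection fails for the other kinds of resonance. Take three chains with $T=-1$, site energies $(0,u_0,0)$, equal transverse hoppings and identically distributed diagonal disorder. The transverse levels are $0$ and an arbitrary pair $u_+>0>u_-$. We can thus make the angles at $E_0$ equal to $\theta-\beta,\ \theta,\ \theta+\beta$, with $\theta,\beta,\pi$ rationally independent.

The only resonances are then the multiples of $\theta_1+\theta_3-2\theta_2$. Here $Z_2\propto(1,0,-1)$, while $Z_1$ and $Z_3$ are even with nonzero end components, so $C_{13,22}\neq0$. By (11),

$$G_{\rm res}=-2(J_{12}+J_{23})\,|C_{13,22}|^2s^3+O(s^4).$$

This dip keeps a finite depth as $w\to0$. Yet by Result 3(a), $\mathcal N$ has no anomaly there at any order in $w$.

Finally we prove (16) and (21). For the first formula in (16), grade each term by its power of $w$ plus its degree. The part of (5) that does not raise this grade is the affine map $\rho\mapsto\Lambda_+(\rho-iwB)\Lambda_-^{-1}$. Call its averaging operator $P^\downarrow$. The lowest-grade part of $Kp$ is $(P^\downarrow-1)(p+h)$, with $h$ a polynomial in $\rho$ of degree below $k$. This part is slow and of degree below $k$, so it is a constant.

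The affine map sends the cumulant $c_q$ belonging to a monomial $q$ of degree $j$ to $e^{i\varphi_q}(c_q+(-iw)^j\kappa[q])$. For $j<k$ this has a fixed point, since $e^{i\varphi_q}\ne1$. Define a linear functional $\nu$ by the moment–cumulant formula, using these fixed points and zero cumulants of order $k$. Then $\nu((P^\downarrow-1)h)=0$ and $\nu((P^\downarrow-1)p)=(-iw)^k\kappa[p]$, which identifies the constant.

For the other two formulas, grade by the power of $w$ minus the charge. Before the free rotation, the grade-preserving part of (5) is

$$\rho\mapsto\rho(1+y\rho)^{-1},\qquad\rho^\dagger\mapsto\rho^\dagger+y,\qquad y=iwB^\dagger .$$

At this grade, terms containing closed entries of $r$ always retain one, so $\Pi$ removes them. Introduce

$$g_Y=\mathrm{Tr}[(1+\rho Y)^{-1}(1-\rho\rho^\dagger)],\qquad f_Y=\ln\det(1+Y\rho).$$

Direct substitution shows that one step sends $g_Y$ to $g_{Y'}$ and $f_Y$ to $f_{Y'}-f_y$, where $Y'=y+\Lambda_-^{-1}Y\Lambda_+$. This map is again affine. Choose $\nu$ for $Y$ as before, so that one step leaves its moments of order below $k$ unchanged and adds the cumulants of $y$ to those of order $k$.

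At grade zero, $(P-1)\nu(g_Y)$ and $f+(P-1)\nu(f_Y)$ then start at order $w^k$. Their slow holomorphic parts at that order are $(-iw)^kF$ and $-(-iw)^kF/k$. The terms of $g_Y$ and $f_Y$ of orders $1,\dots,k-1$ in $Y$ are fast, so $R(P-1)$ annihilates them. It makes those of order $k$ of size $O(w^{k+2})$. Applying $R$ thus completes the proof of (16).

For (21), let $p$ be a slow, holomorphic, homogeneous and nonconstant eigenvector of $i\varepsilon\hat\varphi'+\mathcal L$, with eigenvalue $\lambda$ and $\varepsilon$ real. For real wires we restrict throughout to symmetric $\rho$. Choose $\rho_*$ maximizing $|p|$ on $\|\rho\|\le1$.

A column preserves this ball, so $P_2|p|^2\le0$ at every maximizer. The free orbit of $\rho_*$ consists of maximizers, and averaging over it gives $\mathcal L|p|^2(\rho_*)\le0$. The operator $i\hat\varphi'$ generates rotations of the ball and contributes nothing at a maximum. By (8), at $\rho_*$,

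$$0\ \ge\ 2\,\mathrm{Re}\lambda\,|p|^2+\Pi\langle|\mathcal Xp|^2\rangle\ \ge\ 2\,\mathrm{Re}\lambda\,|p|^2+\sum C_{ab,cd}\,\partial_{ab}p\,\overline{\partial_{cd}p}.$$

The second inequality holds because cross terms between parts of $\mathcal Xp$ of different degree carry a charged two-term phase and are fast. Euler's identity gives $\partial p(\rho_*)\ne0$, so $\mathrm{Re}\,\lambda<0$. Since $\hat\varphi'$ is itself invertible, $i\omega\hat\varphi'+w^2\mathcal L$ is invertible for all real $(\omega,w)\neq(0,0)$. Homogeneity in $(\omega,w^2)$ and compactness give (21). The bound is stable under the $O(\omega^2)$ correction to $\hat\varphi$ and under an imaginary part $\mathrm{Im}\,E\ll w^2$.

Our treatment excludes band edges and coinciding Bloch angles. The conductance formulas are leading terms for wires shorter than the mean free path, and at $\pi$-coupling itself we have obtained only the wings of the density of states anomaly.
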